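\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title{The Aharoni--Korman conjecture is true\\ up to an arbitrarily small error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
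A poset is \emph{FAC} if all of its antichains are finite. Aharoni and Korman conjectured that every FAC poset can be partitioned into antichains which all meet a single chain. Hollom disproved this, and then proved it for countable posets which are \emph{vacillating}.

We show that an approximate form of the conjecture needs no extra hypothesis. For every $\eps>0$, every FAC poset, of any cardinality, has a partition into antichains and a random chain which meets each of them with probability at least $1-\eps$. For countable posets we obtain, for every $r$, a partition into antichains and $r$ chains such that each antichain meets at least $r-1$ of the chains. In neither statement can the error be removed.

We also answer the two questions left open by Hollom: his theorem fails in every uncountable cardinality, and its analogue for $k$ disjoint chains fails for every $k\ge2$.
\end{abstract}

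\section{Introduction}

Mirsky's theorem \cite{Mir}, the dual of Dilworth's, says that a finite poset whose longest chain has $h$ points can be split into $h$ antichains. For infinite posets an equality of cardinals carries little information, so one seeks to extend the structural form of the theorem: some chain meets every member of some partition into antichains. Such a chain is called a \emph{spine}. A poset with no infinite antichain is called \emph{FAC}. The following statement, also known as the fishbone conjecture, dates from 1992.

\begin{conjecture}[Aharoni and Korman \cite{AK}]\label{conj}
Every FAC poset has a spine.
\end{conjecture}

Hollom \cite{Hfalse} found a countable counterexample. He then proved the conjecture for countable vacillating posets \cite{Hstruct}, and asked which weakenings of it might be true. Here a chain is \emph{saturated} if no point can be inserted between two of its points to give a larger chain. A poset is \emph{vacillating} if no saturated chain, and no reverse of one, is an $\omega$-indexed sum of infinite co-well-founded chains.

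The positive results so far all restrict the poset. We show that it is enough to weaken the conclusion, and by as little as one likes.

\begin{theorem}\label{thm:main}
Let $P$ be an FAC poset of any cardinality, and let $\eps>0$. There are a partition of $P$ into antichains and a random chain $C\subseteq P$ such that each antichain of the partition meets $C$ with probability at least $1-\eps$.
\end{theorem}

For countable posets the conclusion takes a purely combinatorial form.

\begin{theorem}\label{thm:countable}
Let $P$ be a countable FAC poset, and let $r\ge2$. There are chains $C_1,\dots,C_r$, not necessarily disjoint, and a partition of $P$ into antichains each of which meets at least $r-1$ of these chains.
\end{theorem}

\subsection{Known results}

Aharoni and Korman \cite{AK} settled the case of width two using the infinite K\"onig theorem. Duffus and Goddard \cite{DG} treated FAC posets without infinite intervals, and products of a chain with a finite poset. Zaguia \cite{Zag} treated $N$-free FAC posets, and posets with locally finite incomparability graph. Hollom's theorem \cite{Hstruct} covers all countable vacillating FAC posets.

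One natural weakening of Conjecture~\ref{conj} asks only for a strongly maximal chain, and this was refuted by Lupini \cite{Lup}. Another is to pass to fractional solutions. Complementary slackness for fractional matchings and covers in infinite hypergraphs was studied by Aharoni and Ziv \cite{AZ} and by Aharoni and Holzman \cite{AH}; it fails in general. It fails here too, since in a countable poset a random chain which meets each antichain of a partition almost surely is almost surely a spine. We know of no earlier approximate form of the conjecture.

\subsection{Our contributions}

Taking expectations in Theorem~\ref{thm:main} gives the following.

\begin{corollary}\label{cor}
For every $\eps>0$, every FAC poset has a partition into antichains such that, for each finite $n$, the union of any $n$ of them contains a chain of at least $(1-\eps)n$ points.
\end{corollary}

By compactness, a partition with this property for $\eps=0$ is met by a spine. Hollom's counterexample therefore shows that $\eps$ cannot be $0$, that the partition must depend on $\eps$, and that $r-1$ cannot be replaced by $r$ in Theorem~\ref{thm:countable}. The case $r=2$ of that theorem shows that every countable FAC poset is the union of two subposets with spines.

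Hollom \cite[Questions 9.3 and 9.4]{Hstruct} asked whether his exact theorem extends to higher cardinalities, and whether it extends to the $k$-chain form of the conjecture. Both answers are negative.

\begin{theorem}\label{thm:uncountable}
For every uncountable cardinal $\kappa$ there is a vacillating FAC poset of cardinality $\kappa$ with no spine.
\end{theorem}

\begin{theorem}\label{thm:k}
For every $k\ge2$ there is a countable vacillating FAC poset which does not have $k$ disjoint chains and a partition into antichains $A$ each meeting $\min(|A|,k)$ of the chains.
\end{theorem}

\subsection{Proof outline and motivation}

A point which is incomparable with many antichains of a partition can be added to one of them for free. We take this observation, and the plan of treating a poset one separating piece at a time, from Hollom's maximal and separating tubes \cite[Sections 4 and 6]{Hstruct}. From there we also take the device of passing to the points incomparable with a suitable maximal antichain.

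The pieces which resist this plan are those in which a greedy construction of the chain has nowhere to begin. In such a piece we start the construction further and further away, obtaining a sequence of \emph{lanes}. If the lanes pass through only finitely many positions at each stage, then K\"onig's lemma gives a lane with no starting point, and no error is incurred. Otherwise there are infinitely many lanes which never merge.

The key observation is that two lanes which do not merge can be served by a single partition, because each absorbs the points of the other. We may then move the probability from one lane to the other in $r$ instalments, spaced so that no antichain is affected by two of them. The spacing is in the spirit of Baker's shifting technique \cite{Bak}.

Section~\ref{sec:lanes} carries this out abstractly. Section~\ref{sec:reduce} applies it to reduce the problem, in a given cardinality $\lambda$, to posets which look like the ordinal $\lambda$. Section~\ref{sec:like} treats those, using lanes a second time when $\lambda$ is singular. Section~\ref{sec:examples}, which is independent of the rest, proves Theorems~\ref{thm:uncountable} and~\ref{thm:k}.

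\section{Preliminaries}

In Sections 2--5 all posets are FAC. In particular, every non-empty family of antichains has a maximal member. We write $\up X$ and $\dn X$ for the up-set and down-set generated by $X$, and $\Inc(X)$ for the convex set of points incomparable with every point of $X$. We write $X<Y$ if every point of $X$ is below every point of $Y$. ``Almost all'' means all but finitely many. Each statement has a dual, obtained by reversing the order. We use two results from the literature.

\begin{theorem}[Erd\H{o}s--Dushnik--Miller \cite{DM}]\label{thm:edm}
An infinite FAC poset contains a chain of the same cardinality.
\end{theorem}

\begin{theorem}[{\cite[Theorem 6]{Zag}}]\label{thm:zag}
If $\Inc(x)$ is finite for every $x\in P$, then $P$ has a spine.
\end{theorem}

\subsection{Solutions}

A \emph{random chain} is a chain-valued function $C$ on a probability space for which the events $x\in C$ are measurable. Its \emph{support} is the union of its values.

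\begin{definition}
For $0\le\eps<1$, an \emph{$\eps$-solution} of a poset is a partition into antichains, called \emph{parts}, together with a random chain which meets each part with probability at least $1-\eps$. A poset is \emph{solvable} if it has an $\eps$-solution for every $\eps>0$. Given a solution and an infinite cardinal $\lambda$, a set is \emph{$\lambda$-full} if it contains at least $\lambda$ parts.
\end{definition}

An $\eps$-solution \emph{restricts} to any subset containing its support. We may also \emph{glue} $\eps$-solutions of any number of disjoint sets, by choosing the chains independently, provided that points of different supports are always comparable.

\begin{lemma}[Absorption]\label{lem:absorb}
Let $X$ have an $\eps$-solution, and let $Y$ be a set of at most $\lambda$ further points, each incomparable with all of some $\lambda$-full set. Then the same random chain gives an $\eps$-solution of $X\cup Y$. Any $\lambda$ prescribed $\lambda$-full sets can be kept $\lambda$-full.
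\end{lemma}

\begin{proof}
Use a recursion of length $\lambda$. At each step, either add a point of $Y$ to an unused part incomparable with it, or set aside an unused part inside a prescribed set.
\end{proof}

A down-set $V$ of $U$ is an \emph{$\eps$-cut} of $U$ if $U\sm V$ has an $\eps$-solution whose support is above $V$. Cuts compose by gluing. Thus in a well-ordered sequence of successive $\eps$-cuts, with intersections at limits, every term is an $\eps$-cut of the first. Likewise, if each of $\sigma_0\subseteq\sigma_1\subseteq\cdots$ is an $\eps$-cut of the next, then each is an $\eps$-cut of the union.

An \emph{$\eps$-bridge} of $G$ is a non-empty set $X\subseteq G$ with an $\eps$-solution such that every point of $G\sm X$ is above the whole support or below the whole support.

\begin{lemma}\label{lem:bridge}
If every non-empty subset of $P$ has an $\eps$-bridge, then $P$ has an $\eps$-solution.
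\end{lemma}

\begin{proof}
By Zorn's lemma, take a maximal family of disjoint non-empty sets with $\eps$-solutions such that the supports are mutually comparable, and every uncovered point is above or below each support. If some point $x$ is uncovered, let $G$ consist of the uncovered points on the same side of each support as $x$. Every other uncovered point is above or below $G$, so a bridge of $G$ can be added to the family. Hence the family covers $P$, and we glue.
\end{proof}

An \emph{$\eps$-block}, for a given $\lambda$, is a non-empty convex set $Q$ with an $\eps$-solution in which $Q\cap\up q$ and $Q\cap\dn q$ are $\lambda$-full for all $q\in Q$. Suppose that $x\notin Q$ is neither above nor below $Q$. By convexity and symmetry we may assume that $x$ is below no point of $Q$. It is not above some $q\in Q$, so it is incomparable with the full set $Q\cap\up q$. Hence, by absorption, \emph{a poset of size at most $\lambda$ which contains an $\eps$-block has an $\eps$-bridge.}

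\subsection{Ascents and descents}

The following notions depend on an infinite cardinal $\lambda$, which we omit when it is clear. A set is \emph{small} if it has fewer than $\lambda$ points.
\begin{itemize}
\item An \emph{ascent} is a non-empty chain each of whose points is below at least $\lambda$ of the others. A \emph{descent} is the dual notion. A \emph{filter} will always mean a set $\up D$, where $D$ is a descent.
\item An \emph{open pair} consists of a descent $D$ and an ascent $C$ with $D<C$.
\item A \emph{ladder} is a union of ascents $C_1>C_2>\cdots$, and a \emph{coladder} is a union of descents $D_1<D_2<\cdots$. A poset containing neither is \emph{plain}.
\end{itemize}
A ladder is a descent, a coladder is an ascent, and both contain open pairs.

\begin{fact}
A set which is not small contains an ascent or a descent. If finitely many sets cover a ladder, then one of them contains a ladder.
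\end{fact}

\begin{proof}
By Theorem~\ref{thm:edm} the set contains a chain $L$ of size $\lambda$. Let $L_0$ consist of the points with fewer than $\lambda$ predecessors in $L$. If $|L_0|=\lambda$ then $L_0$ is an ascent, and otherwise $L\sm L_0$ is a descent. For the second statement, each ascent of the ladder meets one of the covering sets in an ascent, and the same set serves infinitely often.
\end{proof}

A sequence of non-empty chains $E_0,E_1,\dots$ \emph{converges} if each point of each $E_n$ lies in $\up E_m$ for almost all $m$.

\begin{lemma}\label{lem:converge}
Every sequence of non-empty chains has either a convergent subsequence, or a subsequence $(E_{n_i})$ with points $y_i\in E_{n_i}$ such that $y_i<E_{n_j}$ for all $i<j$. If the chains are descents, then in the second case the sets $E_{n_i}\cap\dn y_i$ form a coladder.
\end{lemma}

\begin{proof}
Call $E_n\cap\dn e$, for $e\in E_n$, a \emph{tail} of $E_n$. Take an antichain $A$, maximal such that the set $S$ of those $n$ for which $\Inc(A)$ contains a tail of $E_n$ is infinite. Let $y$ lie in such a tail. By maximality, for almost all $m\in S$ every tail of $E_m$ has a point comparable with $y$. For these $m$, either $y\in\up E_m$ or $y<E_m$.

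Suppose that no subsequence converges, and let $S'\subseteq S$ be infinite. There are $n\in S'$ and $y\in E_n$ with $y\notin\up E_m$ for infinitely many $m\in S'$. Lowering $y$, we may take it in $\Inc(A)$. Then $y<E_m$ for infinitely many $m\in S'$. Repeating the argument inside this infinite set gives the second alternative.
\end{proof}

Fix a well-ordering of the ambient poset. Say that a filter $F$ precedes $F'$ \emph{lexicographically} if the first point of their symmetric difference lies in $F'$. This is a linear order extending inclusion.

\begin{lemma}\label{lem:wf}
Suppose that $Y$ contains no coladder.
\begin{enumerate}
\item The filters generated by descents in $Y$ are well-ordered lexicographically.
\item If $Y\subseteq J$ and $J$ is upward directed, then $Y\sm\dn z$ contains no descent for some $z\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $F_0,F_1,\dots$ is lexicographically decreasing. By Lemma~\ref{lem:converge} we may assume that each point of $F=\bigcup F_n$ lies in almost all $F_n$. For $n\ge1$ we have $F_n\ne F$, so let $y_n$ be the first point of $F\sm F_n$. As $F_{n+1}$ precedes $F_n$, the point $y_{n+1}$ comes no later than $y_n$. So $y_n$ is eventually constant, giving a point of $F$ missing from almost all $F_n$, a contradiction.

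(ii) Otherwise choose $z_0\le z_1\le\cdots$ and descents $D_n\subseteq Y\sm\dn z_n$ such that $z_{n+1}$ is above a point of $D_n$. That point lies in no $\up D_m$ with $m>n$. So no subsequence converges, contradicting Lemma~\ref{lem:converge}.
\end{proof}

A poset $J$ of size $\lambda$ is a \emph{peak} if it has a cofinal ascent and $J\sm\up x$ contains no ascent for any $x\in J$. It is \emph{$\lambda$-like} if $J\sm\up x$ is small for every $x\in J$. We note the following.
\begin{itemize}
\item A poset of size $\lambda$ with an ascent but no ladder has a down-set which is a peak. Indeed, the dual of Lemma~\ref{lem:wf}(i) gives a minimal set of the form $\dn C$ with $C$ an ascent.
\item In a peak, every ascent is cofinal and no set which is bounded above contains an ascent. A peak with no descent is $\lambda$-like.
\item In any solution of a $\lambda$-like poset, every set $\up x$ is full, since fewer than $\lambda$ parts meet its complement.
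\end{itemize}

\section{Lanes}\label{sec:lanes}

For a $\lambda$-filter $F$ put $F^-=\{x: x<F\}$. If a down-set $U$ meets $F$, then $F^-\subseteq U$. Moreover, as $F$ is downward directed,
\begin{equation}\label{eq:tail}
\text{each finite set avoiding $F\cup F^-$ is incomparable with some $F\cap\dn y$, $y\in U\cap F$.}
\end{equation}
When $|U|\le\lambda$, call $F$ \emph{$\delta$-valid for $U$} if $U\cap F$ has a $\delta$-solution in which $F\cap\dn y$ is $\lambda$-full for all $y\in U\cap F$. In this case \eqref{eq:tail} and absorption show that $F^-$ is a $\delta$-cut of $U$, by a solution in which $U\cap F$ is still full.

Fix $\delta\ge0$ and a poset $J$ with a cofinal sequence $z_0<z_1<\cdots$. A \emph{state} is a down-set contained in some $\dn z_n$.

\begin{definition}
A \emph{schedule} is a linearly ordered set of \emph{moves}. Each move $c$ has an infinite \emph{scale} $\lambda(c)$, which is non-increasing along the order, and is of one of two kinds.
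\begin{itemize}
\item A \emph{filter move} is a $\lambda(c)$-filter $F$. It is \emph{available} in the states which meet $F$, and its \emph{exit} is $F^-$.
\item An \emph{ideal move} is a down-set $I$. It is available in the states which contain $I$, and its exit is a specified down-set properly contained in $I$.
\end{itemize}
We require the following of every state $U$.
\begin{itemize}
\item[(S1)] If some move is available in $U$, then there is a first one, and its exit is a $\delta$-cut of $U$. If it is a filter move, then it is $\delta$-valid for $U$.
\item[(S2)] If no move earlier than $c$ is available in $U$, then $|U|\le\lambda(c)$.
\end{itemize}
\end{definition}

\emph{Lane $N$} starts at $\dn z_N$ and repeatedly passes to the exit of the first available move, taking intersections at limits, until no move is available. It makes its moves in increasing order, and two lanes which share a move agree from then on.

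A \emph{time} $t$ is an initial segment of the schedule, and its members are the moves \emph{before} $t$. The state of a lane at time $t$ is its state after making those of its moves which are before $t$. No move before $t$ is available in this state. A lane is \emph{descending} at $t$ if its moves before $t$ have a non-empty final segment consisting of filter moves.

We assume that there are times $T_0\supseteq T_1\supseteq\cdots$, so that larger indices are earlier, with the following properties.
\begin{itemize}
\item[(S3)] For $N\ge n$, the state of lane $N$ at $T_n$ contains $z_n$.
\item[(S4)] Suppose that infinitely many lanes have pairwise distinct states at $T_m$, and let $n>m$. Then almost all of these lanes are descending at $T_n$ and make only filter moves between $T_n$ and $T_m$.
\end{itemize}

The goal of this section is the following.

\begin{proposition}\label{prop:lanes}
Assume (S1)--(S4), and let $\eps=\delta+1/r<1$ with $r$ an integer. There are states $\sigma_0\subseteq\sigma_1\subseteq\cdots$ with union $J$, each of which is an $\eps$-cut of $J$. If all moves are filter moves of scale $\lambda$, then the solutions of the sets $J\sm\sigma_i$ can be chosen so that $\up z$ is $\lambda$-full for every $z\in J$.
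\end{proposition}

The next two lemmas use only (S1) and (S2).

\begin{lemma}\label{lem:states}
Every infinite family of lanes which are descending at $t$ has an infinite subfamily whose states $U_N$ at $t$ satisfy the following.
\begin{enumerate}
\item A point which lies in infinitely many $U_N$ lies in all of them.
\item Almost all of the $U_N$ have a common upper bound.
\end{enumerate}
\end{lemma}

\begin{proof}
For each filter in a final run of filter moves of lane $N$ before $t$, choose a generating descent inside the current state. The union of these descents is a chain $E_N$, and $U_N=\{x:x<E_N\}$. No point of $E_N$ is below $E_M$, since otherwise a move before $t$ would be available in $U_M$. By Lemma~\ref{lem:converge} we may therefore assume that the $E_N$ converge. Then each point of each $E_N$ is above $U_M$ for almost all $M$, which gives both statements.
\end{proof}

The following lemma is the only place in the paper where an error is incurred.

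\begin{lemma}[Changing lanes]\label{lem:change}
Consider an \emph{old} lane with states $U_t$, a \emph{new} lane with states $V_t$, and times $t_0\subseteq t_1\subseteq\dots\subseteq t_{2r+2}=\theta$. Suppose that between $t_0$ and $\theta$ the lanes make only filter moves and share none. Suppose also that, for each $j<2r+2$, both lanes move between $t_j$ and $t_{j+1}$, and $V_{t_{j+1}}\subseteq U_{t_j}$. Then $V_\theta$ is a $(\delta+1/r)$-cut of $U_{t_0}$.
\end{lemma}

\begin{proof}
Consider the moves of the old lane from $t_0$ to $\theta$ and those of the new lane from $t_1$ to $\theta$. These are well-ordered. Before $t_1$, regard the state of the new lane as being $V_{t_1}$.

For a move $\alpha$ with filter $F_\alpha$, let $W_\alpha$ be the union of the two states just before $\alpha$. Put $W_\theta=U_\theta\cup V_\theta$. The sets $W_\alpha$ decrease from $U_{t_0}$, and $|W_\alpha|\le\lambda(\alpha)$ by (S2). The filter $F_\alpha$ misses the state of the lane which is not moving, since otherwise it would be the first available move of that lane too. So the \emph{piece} $X_\alpha=F_\alpha\cap W_\alpha$ lies in the state of the moving lane, and all later sets $W_\beta$ miss $F_\alpha$. Give each piece the $\delta$-solution provided by validity.

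Call the parts of the pieces, and the remaining single points of $U_{t_0}\sm V_\theta$, \emph{atoms}. A part of $X_\alpha$ has \emph{date} $\alpha$. A single point has date $\alpha$ if the move $\alpha$ removes it from the union of the states, and date $\theta$ if it lies in $W_\theta$.

We use the following observation. Suppose that a finite set $A\subseteq W_\alpha$ misses the current state of one lane, and that this lane has made a move $\beta_0$ earlier than $\alpha$. Its current state is the intersection of its earlier exits. So it has made a move $\beta$, with $\beta_0\le\beta<\alpha$, such that $A$ misses $F_\beta^-$. As $A$ also misses $F_\beta$, \eqref{eq:tail} gives $\lambda(\beta)$ parts of $X_\beta$ which are incomparable with $A$.

We can now \emph{complete} any atom to a larger antichain. Suppose that its date $\alpha$ lies between $t_j$ and $t_{j+1}$.
\begin{itemize}
\item If the atom is one of the remaining single points, first add an incomparable part of $X_\alpha$, using \eqref{eq:tail}.
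\item The resulting set lies in $W_\alpha$ and misses the state of the lane which is not moving. Unless $\alpha$ is an old move before $t_2$, use the observation to add a part from a move of that other lane, made between $t_{j-1}$ and $\alpha$.
\end{itemize}
To an atom of date $\theta$, add a part from a new move made after $t_{2r+1}$.

Each addition to an atom of date $\alpha$ can be made in at least $\nu_\alpha=\max(|W_\alpha|,\aleph_0)$ ways. Well-order the atoms by increasing $\nu_\alpha$, listing those with a given value $\nu$ in order type at most $\nu$. This is possible because they all lie in one set $W_\beta$ of size at most $\nu$. Similarly, the atoms with values less than $\nu$ lie in one set of size less than $\nu$. So an atom of date $\alpha$ has fewer than $\nu_\alpha$ predecessors. We may therefore go through the list, completing each unused atom by unused parts. This partitions $U_{t_0}\sm V_\theta$ into antichains.

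Choose $k\in\{1,\dots,r\}$ uniformly. Take the union of the random chains of the old pieces before $t_{2k}$ and of the new pieces after $t_{2k+1}$, all chosen independently. Since $V_{t_{2k+1}}\subseteq U_{t_{2k}}$, this is a chain, and it lies above $V_\theta$.

An antichain containing a part of an old piece before $t_2$, or of a new piece after $t_{2r+1}$, contains a part of a chosen piece for every $k$. Any other antichain contains an old part and a new part, both dated between $t_{j-1}$ and $t_{j+1}$ for some $j$. If neither of their pieces is chosen, then $2k\le j\le 2k+1$, which holds for at most one $k$. Thus every antichain is met with probability at least $(1-1/r)(1-\delta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lanes}]
Let $\Sigma_n$ be the set of states at $T_n$ of the lanes $N\ge n$. The state of a lane at $T_{n+1}$ determines its state at $T_n$. If every $\Sigma_n$ is finite, then K\"onig's lemma gives $\sigma_n\in\Sigma_n$ such that a lane leads from $\sigma_{n+1}$ to $\sigma_n$ for each $n$. By (S1), $\sigma_n$ is a $\delta$-cut of $\sigma_{n+1}$. By (S3), the union of these states is $J$.

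Otherwise, infinitely many lanes have distinct states at some $T_m$, and so share no move before $T_m$. Apply (S4) and Lemma~\ref{lem:states}(ii) for each $n>m$ and diagonalise. We obtain an infinite family of these lanes and points $y_n$ such that, for each $n>m$, almost all of their states at $T_n$ lie in $\dn y_n$. Choose $m<n_0<n_1<\cdots$ with $z_{n_{j+1}}>y_{n_j}$, and write $\tau_j=T_{n_j}$. For each $j$, almost all lanes of the family have the following properties:
\begin{itemize}
\item their state at $\tau_j$ lies in $\dn y_{n_j}$;
\item their state at $\tau_{j+1}$ contains $z_{n_{j+1}}$, and so properly contains $\dn y_{n_j}$;
\item they make only filter moves between $\tau_{j+1}$ and $\tau_j$.
\end{itemize}

Let $L=2r+3$. Choose distinct lanes $N_0,N_1,\dots$ from the family such that $N_i$ has these properties for all $j\le(i+1)L$. Let $\sigma_i$ be the state of $N_i$ at $\tau_{iL}$. To pass from $\sigma_{i+1}$ to $\sigma_i$, first follow lane $N_{i+1}$ from $\tau_{(i+1)L}$ to $\tau_{(i+1)L-1}$. Then apply Lemma~\ref{lem:change} with old lane $N_{i+1}$, new lane $N_i$, and $t_j=\tau_{(i+1)L-1-j}$. So $\sigma_i$ is an $\eps$-cut of $\sigma_{i+1}$, and again the union is $J$.

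In both cases, for every $n$ the construction includes a move before $T_n$ made while following a single lane. (In the first case this is because no state equals $J$.) The exit of this move contains $z_n$. If it is a filter move of scale $\lambda$, then it contributes a $\lambda$-full set above its exit. This proves the last statement.
\end{proof}

\section{Reducing to $\lambda$-like posets}\label{sec:reduce}

Call an upward directed poset $J$ of size $\lambda$ \emph{capped} if, for all $x\in J$ and $\eps>0$, it has an $\eps$-cut $J_0\ni x$ such that every set $\up z$, $z\in J$, is $\lambda$-full in the solution of $J\sm J_0$. Such a cut is bounded above, by any point of the support.

In this section we fix an infinite cardinal $\lambda$ and assume the following.
\begin{itemize}
\item[$(\mathrm H_\lambda)$] All small posets and all $\lambda$-like posets are solvable. If $\lambda$ is uncountable, then all $\lambda$-like posets are capped.
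\end{itemize}

\subsection{Towers and peaks}

\begin{lemma}\label{lem:first}
Let $U$ be a down-set of size $\lambda$ containing a descent but no ascent. There is a lexicographically first filter $F$ meeting $U$, and it is $\delta$-valid for $U$ for every $\delta>0$.
\end{lemma}

\begin{proof}
The filter exists by Lemma~\ref{lem:wf}(i). For $y\in U\cap F$, a descent in $(U\cap F)\sm\dn y$ would generate a smaller filter. So this set contains neither a descent nor an ascent, and is small. Thus the reverse of $U\cap F$ is $\lambda$-like, and any $\delta$-solution witnesses validity.
\end{proof}

A \emph{tower} is a poset $J$ of size $\lambda$ with a cofinal coladder such that, for each $z\in J$, the set $\dn z$ contains no ascent and $\Inc(z)$ contains no coladder.

\begin{lemma}\label{lem:tower}
Every tower $J$ is capped. For all $x\in J$ and $\eps>0$, the set $\up x$ contains an $\eps$-block which is cofinal in $J$.
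\end{lemma}

\begin{proof}
Fix $\delta>0$ and a cofinal sequence $z_0<z_1<\cdots$. Let the schedule consist of all filters, in lexicographic order, with scale $\lambda$. Then (S1) is Lemma~\ref{lem:first}, and (S2) is trivial.

The set $J\sm\up z_n$ contains no coladder. By Lemma~\ref{lem:wf}(ii) there is $z_n'$ such that every descent in this set meets $\dn z_n'$. From the cofinal coladder choose descents $D_0<D_1<\cdots$ with $D_n>z_n'$. Let $T_n$ consist of the filters preceding $\up D_n$. A filter which is not above $z_n$ contains $z_n'$, hence contains $\up D_n$, and so is not in $T_n$. This gives (S3). For almost all $N$ the move $\up D_{n+1}\in T_n$ is available in $\dn z_N$, which gives (S4). Since $\delta$ and $r$ are arbitrary, Proposition~\ref{prop:lanes} shows that $J$ is capped.

The set $\up x$ is itself a tower, so it suffices to find a cofinal block in $J$. Take an $\eps$-cut $J_0$, as in the definition of capped, which contains a descent. It contains no ascent, so Lemma~\ref{lem:first} gives a filter $F$ which is $\eps$-valid for $J_0$. The support of the solution of $J\sm J_0$ lies in $F$. Restrict this solution to $F\sm J_0$ and glue it to the solution of $F\cap J_0$. This makes $F$ a block.
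\end{proof}

\begin{lemma}\label{lem:peak}
If $\lambda$ is uncountable, then every peak is capped.
\end{lemma}

\begin{proof}
A peak $J$ which contains a coladder is a tower. Otherwise, by Lemma~\ref{lem:wf}(ii), some $J\sm\dn z$ contains no descent. This set is $\lambda$-like, and so is capped. Take a cut of it containing a point above both $z$ and the given point $x$. The union of this cut with $\dn z$ is the required cut of $J$.
\end{proof}

\subsection{Finding blocks}

\begin{lemma}\label{lem:plain}
Let $G$ be a plain poset of size at most $\lambda$. If $G$ contains an open pair, then it contains an $\eps$-block for every $\eps>0$. In any case $G$ is solvable.
\end{lemma}

\begin{proof}
Let $D<C$ be an open pair. The convex set $\up D\cap\dn C$ has a down-set $J$ which is a peak, and $J$ contains a tail of $D$. Dually, $J$ has an up-set $Q$ whose reverse is a peak. Then $Q$ is convex, and is itself a peak. For $q\in Q$, the set $Q\cap\Inc(q)$ contains neither an ascent nor a descent, so it is small. A part which has a point above $q$, but is not contained in $\up q$, meets $\Inc(q)$. It follows that $\up q$, and dually $\dn q$, is full in every solution of $Q$.

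So $Q$ is a block once we know that it is solvable. For $\lambda=\aleph_0$ this is Theorem~\ref{thm:zag}. Otherwise Lemma~\ref{lem:peak} gives a non-empty $\eps$-cut $Q_0$ of $Q$ with no ascent. The reverse of $Q_0$ is $\lambda$-like, so $Q_0$ is solvable, and we glue.

For the last statement, by Lemma~\ref{lem:bridge} it suffices to find a bridge in a non-empty plain poset $G$. We may assume that $G$ is not small and has no open pair. By symmetry it has an ascent, and hence a down-set $J$ which is a peak. This peak contains no descent, so it is $\lambda$-like and solvable. Every point outside $J$ which is not above $J$ is incomparable with a full set $J\cap\up y$. Absorbing these points gives a bridge.
\end{proof}

We will twice use the following way of finding a tower.

\begin{fact}\label{fact:tower}
Let $G$ have size $\lambda$, and suppose that no set $\Inc(x)$ in $G$ contains a ladder. Let $D\subseteq G$ be a ladder with top ascent $C$, and let $y>C$. If no interval $[a,y]$ with $a\in D$ contains an open pair, then the reverse of the convex set $Q=\up D\cap\dn C$ is a tower.
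\end{fact}

\begin{proof}
The ladder $D$ is coinitial in $Q$. If $Q\cap\up q$ contained a descent, then a tail of it and a final segment of $C$ would form an open pair in some interval $[a,y]$ with $a\in D$.
\end{proof}

\begin{lemma}\label{lem:block}
A poset $G$ of size $\lambda$ with an open pair contains an $\eps$-block for every $\eps>0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:plain}, we may assume that no plain convex subset of $G$ contains an open pair. In particular $G$ is not plain. Take a maximal antichain $A$ such that $\Inc(A)$ is not plain, and replace $G$ by this convex set. Now $\Inc(x)$ is plain for every $x\in G$.

As for any poset, $G$ is the linear sum of the components of its incomparability graph. Let $a<b$ lie in one component, and join them by a path in this graph. Every point of $[a,b]$ equals, or is incomparable with, some point of the path. So $[a,b]$ is plain, and contains no open pair. If a component contains a ladder, then Fact~\ref{fact:tower} applies to this ladder with its top ascent removed, and the dual of Lemma~\ref{lem:tower} gives a block. The case of a coladder is dual.

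We may thus assume that all components are plain. Every subset of $G$ can then be solved one component at a time. By symmetry $G$ contains a ladder $D$, with top ascent $C$ say, and no component contains a tail of $D$. If no component contains a final segment of $C$, put $Q=\up D\cap\dn C$. If a component $K$ does, then $K$ has an ascent but no open pair, so it has a $\lambda$-like down-set $J$. In this case put $Q=J\cup\{x\in\up D:x<K\}$.

In both cases $Q$ is convex, and we solve it one component at a time. For $q\in Q$, the set $\dn q$ is full, since $D$ has $\lambda$ points in components below that of $q$. The set $\up q$ is full for the dual reason in the first case, and because $J$ is $\lambda$-like in the second.
\end{proof}

\begin{proposition}\label{prop:reduce}
Under $(\mathrm H_\lambda)$, every poset of size at most $\lambda$ is solvable.
\end{proposition}

\begin{proof}
A non-empty subset with an open pair contains a block, and one without an open pair is plain and solvable. Either way it has a bridge, so Lemma~\ref{lem:bridge} applies.
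\end{proof}

\subsection{Moves inside a larger poset}

The last lemma of this section supplies the moves needed for singular cardinals. Fix $\delta>0$ and an ambient poset of any size. Call a $\lambda$-filter \emph{sturdy} if it is $\delta$-valid for every down-set of size $\lambda$ which meets it.

\begin{lemma}\label{lem:moves}
Let $\lambda$ be uncountable, and let $U$ be a down-set of size $\lambda$.
\begin{enumerate}
\item If a down-set $I\subseteq U$ is a peak, then each $\delta$-cut of $I$ as in the definition of capped is a $\delta$-cut of $U$.
\item If $U$ contains a ladder, then $U$ meets a sturdy filter.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Glue on a solution of $\{x\in U:x>I\}$, and absorb the other points of $U\sm I$.

(ii) Take a maximal antichain $A\subseteq U$ such that $G=U\cap\Inc(A)$ contains a ladder $D$, with ascents $C_1>C_2>\cdots$. Put $F=\up D$. For each $y\in D$ there is a $\delta$-block in $F\cap\dn y$ which either lies above a point of $D$ or generates $F$. Indeed, if some $[a,y]$ with $a\in D$ contains an open pair, use Lemma~\ref{lem:block}. Otherwise apply Fact~\ref{fact:tower} in $G$ to the ascents of $D$ below $y$, and use the dual of Lemma~\ref{lem:tower}.

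Let $U'$ be any down-set of size $\lambda$ which meets $F$. Choose blocks $B_1>B_2>\cdots$ in $U'\cap F$, with $B_n$ below a point of $C_n$, stopping only if a block generates $F$. Their union generates $F$. Solve the sets $\{x\in U':x>B_1\}$ and $\{x:B_n>x>B_{n+1}\}$ by Proposition~\ref{prop:reduce}, and glue these solutions to those of the blocks. Any remaining point of $U'\cap F$ is neither above nor below some $B_n$, and so can be absorbed. While absorbing, keep full the sets $B_n\cap\dn b$ for $b\in B_n$. This shows that $F$ is $\delta$-valid for $U'$.
\end{proof}

\section{Solving $\lambda$-like posets}\label{sec:like}

\begin{proposition}\label{prop:H}
$(\mathrm H_\lambda)$ holds for every infinite cardinal $\lambda$.
\end{proposition}

We use induction on $\lambda$. The case $\lambda=\aleph_0$ follows from Mirsky's theorem and Theorem~\ref{thm:zag}. So let $\lambda$ be uncountable. The results of Section~\ref{sec:reduce} hold for all smaller infinite cardinals, so all small posets are solvable.

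Let $J$ be $\lambda$-like. It suffices to find, for each $x\in J$ and $\eps>0$, a small $\eps$-cut containing $x$. Fullness is then automatic, so $J$ is capped, and solving the cut and gluing shows that $J$ is solvable. Note that $J$ is upward directed and that every $\dn z$ is small. We will also use the following consequence of Theorem~\ref{thm:edm}: for infinite $\mu$, a poset of size greater than $\mu$ has a point with at least $\mu$ points below it.

\subsection{Uncountable cofinality}

Suppose first that $\lambda$ is regular, so that every small subset of $J$ has an upper bound. Choose $x=z_0<z_1<\cdots$ with $J\sm\up z_i\subseteq\dn z_{i+1}$. Then $J_0=\bigcup_i\dn z_i$ is small, and the rest of $J$ lies above it. So $J_0$ is a bridge.

Suppose next that $\aleph_0<\cf\lambda<\lambda$. Choose $x=z_0<z_1<\cdots$ with $|\dn z_{i+1}|>|J\sm\up z_i|+\aleph_0$. Then $I=\bigcup_i\dn z_i$ is $\nu$-like for some uncountable $\nu<\lambda$. By induction, $I$ has an $\eps$-cut $J_0\ni x$ as in the definition of capped. Let $Y$ be the set of points outside $I$ which are not above $I$. Each of them lies in some $J\sm\up z_i$, and so is incomparable with the $\nu$-full set $I\cap\up z_i$. Also $|Y|\le\nu$. By absorption, $(I\sm J_0)\cup Y$ is a bridge.

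Every subset of $J$ is small or $\lambda$-like. So in both cases Lemma~\ref{lem:bridge} shows that all subsets of $J$ are solvable. Gluing on a solution of the part of $J$ above the support of the bridge and outside the bridge, we see that $J_0$ is an $\eps$-cut of $J$.

\subsection{Countable cofinality}

Now let $\cf\lambda=\aleph_0$, and fix $\delta>0$. Choose $z_0<z_1<\cdots$ such that the cardinals $|\dn z_n|$ have supremum $\lambda$. This sequence is cofinal, because each $J\sm\up y$ is a small down-set. Choose regular uncountable cardinals $\mu_0<\mu_1<\cdots$ below $\lambda$ with $\mu_n>|J\sm\up z_n|$. Their supremum is $\lambda$.

Define a schedule as follows. For each cardinal $\nu$ with $\mu_0\le\nu<\lambda$, larger cardinals coming first, list three groups of moves of scale $\nu$:
\begin{enumerate}
\item the sturdy $\nu$-filters, in any well-order;
\item the down-sets of $J$ which are $\nu$-peaks, as ideal moves, in any well-order;
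\item all $\nu$-filters, in lexicographic order.
\end{enumerate}
A filter listed more than once counts as several moves.

As the exit of a $\nu$-peak $I$, take a $\delta$-cut given by Lemma~\ref{lem:peak}, chosen as follows. For each of the finitely many $n$ with $\mu_n\le\nu$, the exit contains $z_n$, which lies in $I$ since $|J\sm\up z_n|<\nu$. For each such $n$, the exit also contains a point with at least $\mu_n$ points below it, if $I$ has one. The exit contains no $\nu$-ascent. So a lane makes at most one ideal move of each scale, and hence only finitely many in all.

Let $U$ be a state of size $\nu\ge\mu_0$. No move of larger scale is available in $U$. If no move of scale $\nu$ from group (i) is available, then $U$ has no $\nu$-ladder, by Lemma~\ref{lem:moves}(ii). If none from group (ii) is available either, then $U$ has no $\nu$-ascent, and Lemma~\ref{lem:first} applies. So there is a first available move, and it has scale $\nu$. Together with Lemma~\ref{lem:moves}(i), this proves (S1) and (S2).

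Let $T_n$ consist of the moves of scale at least $\mu_n$. A descent of such a scale has points of $\up z_n$ in every tail, so it lies above $z_n$. With our choice of exits, this proves (S3).

It remains to prove (S4). Consider infinitely many lanes with distinct states at $T_m$, so that they share no move before $T_m$, and let $n>m$.

\begin{lemma}
Almost all of these lanes are descending at $T_n$.
\end{lemma}

\begin{proof}
Almost all lanes move before $T_n$. If such a lane is not descending at $T_n$, then it has a last move before $T_n$, which is a $\nu$-peak $I$ with $\nu\ge\mu_n$. The exit of $I$ has size less than $\mu_n$, so by the choice of exits every point of $I$ has fewer than $\mu_n$ points below it. Hence $\nu=\mu_n$ and $I$ has no $\nu$-descent, so $I$ is $\mu_n$-like.

No two of our lanes use the same $I$, so it suffices to show that $J$ has only finitely many $\mu_n$-like down-sets. Suppose that $I_0,I_1,\dots$ are distinct ones. A proper down-set of $I_i$ has size less than $\mu_n$, so $|I_i\cap I_j|<\mu_n$ for $i\ne j$. As $\mu_n$ is regular and uncountable, each $I_i$ has a point lying in none of the others. These points form an infinite antichain.
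\end{proof}

\begin{lemma}
Almost all of these lanes make no ideal move between $T_n$ and $T_m$.
\end{lemma}

\begin{proof}
Suppose that infinitely many do. We may assume that they are all descending at $T_n$. Let $I_N$ be the first ideal move of lane $N$ after $T_n$, and let $\nu_N<\mu_n$ be its scale. Passing to a subfamily, we may assume that the $\nu_N$ are strictly increasing or constant.

\emph{Case 1: the $\nu_N$ increase, with supremum $\nu$.} Let $t$ consist of the moves of scale at least $\nu$. The lanes are descending at $t$, and their states $U_N$ at $t$ satisfy $\nu_N\le|U_N|<\nu$. Pass to a subfamily as in Lemma~\ref{lem:states}.

Recursively choose lanes $N_0,N_1,\dots$ and points $x_i\in U_{N_i}$ such that $|\dn x_i|>|U_{N_j}|$ for all $j<i$. Then $x_i\notin U_{N_j}$ for $j<i$. For $i\ge1$, Lemma~\ref{lem:states}(i) shows that $x_i$ lies in only finitely many $U_N$, so we can choose the later lanes to avoid it. Since states are down-sets, $x_1,x_2,\dots$ is an infinite antichain, a contradiction.

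\emph{Case 2: $\nu_N=\nu$ for all $N$.} Let $t$ consist of the moves preceding group (ii) of scale $\nu$. The lanes are descending at $t$. Their states $U_N$ at $t$ have size $\nu$ and meet no sturdy $\nu$-filter, so they contain no $\nu$-ladder. Moreover, $I_N$ is the first move available in $U_N$. Again pass to a subfamily as in Lemma~\ref{lem:states}.

If $I_N$ and $I_M$ are both contained in all of these states, then they are the same move, so $N=M$. Thus, after discarding at most one lane, each $I_N$ has a point which lies in only finitely many $U_M$, and hence in only finitely many $I_M$. Choose a cofinal ascent in each $I_N$. No subsequence of these ascents converges in the dual sense. By the dual of Lemma~\ref{lem:converge}, final segments of some of them form a ladder. This ladder lies in the state containing its top ascent, a contradiction.
\end{proof}

Thus (S4) holds. Since $\delta$ and $r$ are arbitrary, Proposition~\ref{prop:lanes} gives the required small cuts. This completes the proof of Proposition~\ref{prop:H}. \qed

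\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Propositions~\ref{prop:H} and~\ref{prop:reduce}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:countable}]
Follow the proof of Proposition~\ref{prop:reduce} with $\lambda=\aleph_0$. The solutions supplied by Mirsky's theorem and Theorem~\ref{thm:zag} are spines. So in Lemmas~\ref{lem:first} and~\ref{lem:tower} we may take $\delta=0$, with deterministic chains in the pieces. Lemma~\ref{lem:change} then produces one chain for each $k\in\{1,\dots,r\}$, and each part misses at most one of them. All other solutions in the proof are built from these by restriction, gluing and absorption. These operations preserve the property, provided that in gluing we use the same $k$ throughout.
\end{proof}

\section{Two vacillating counterexamples}\label{sec:examples}

Both examples use the mechanism of Hollom's counterexample \cite{Hfalse}, in which a natural number would have to decrease forever. For an ordinal $\Theta$, let $H(\Theta)=\omega\times\omega\times\Theta$. We call the coordinates of a point $(n,m,t)$ its \emph{level}, \emph{layer} and \emph{height}. Put $(n,m,t)\le(n',m',t')$ if one of the following holds:
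\begin{itemize}
\itemsep=0pt
\item $n=n'$, $m\le m'$ and $t\le t'$;
\item $n=n'+1$, and $m<m'$ or $t\le t'$;
\item $n\ge n'+2$.
\end{itemize}
This is a partial order. It is FAC, since each level is a product of two well-orders and an antichain meets at most two levels. Note that
\begin{equation}\label{eq:counter}
\text{if $(n+1,m,t)<(n,m',t')$ and $t>t'$, then $m<m'$.}
\end{equation}

\subsection{Uncountable posets}

\begin{proof}[Proof of Theorem~\ref{thm:uncountable}]
Place a chain of size $\kappa$ above $H(\omega_1)$, and then replace every point by a copy of $\ZZ$. The result $P$ is FAC and has size $\kappa$.

Suppose that a saturated chain, or its reverse, is an $\omega$-indexed sum of infinite co-well-founded chains. Then it meets at least three of the copies of $\ZZ$, and by saturation it contains the whole of a middle one. So it contains both $\omega+1$ and its reverse, which is impossible. Hence $P$ is vacillating.

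Suppose that $P$ has a spine. Project it to a chain $K$ of $H(\omega_1)$, ignoring the points above. Map each $h\in H(\omega_1)$ to the projection $g(h)\in K$ of the spine point which shares a part with the zero of $h$'s copy of $\ZZ$. Then $g(h)$ equals $h$ or is incomparable with it. As parts are finite, every fibre of $g$ is countable.

Let $K_n$ be the intersection of $K$ with level $n$. If $K_n$ is uncountable, then its heights are unbounded, and as it is a chain it has a largest layer $m_n$, used at all its large heights. If $K_n$ and $K_{n+1}$ are both uncountable, then $m_{n+1}<m_n$ by \eqref{eq:counter}. So $K_n$ is countable for some $n\ge1$.

Let $m=m_{n+1}+1$ if $K_{n+1}$ is uncountable, and let $m=0$ otherwise. Put $h_t=(n,m,t)$. Either $K_{n+1}$ is countable or it lies below every $h_t$. So, for all but countably many $t$, the point $g(h_t)$ lies in level $n-1$, and therefore has height less than $t$. By Fodor's pressing-down lemma, this height is the same for uncountably many $t$. Only countably many points have that height, so $g$ has an uncountable fibre, a contradiction.
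\end{proof}

\subsection{More than one chain}

Fix $k\ge2$, and define
\[
s(0)=0,\qquad w(t)=s(t)+t+1,\qquad s(t+1)=s(t)+(t+1)w(t).
\]
Form $Q$ from $\{(n,m,t)\in H(\omega):m\le t\}$ by replacing each $(n,m,t)$ with a chain $B_{n,m,t}$ of $w(t)$ points. Each level of $Q$ then has exactly $s(t)$ points of height less than $t$.

For $n,t<\omega$, let $Z_{n,t}$ consist of $k-1$ mutually incomparable copies of $\ZZ$, and let $R$ be the union of these sets. Order $P=Q\cup R$ by adding the following relations.
\begin{itemize}
\itemsep=0pt
\item $Z_{n,t}<Z_{n',t'}$ if $n>n'$, or if $n=n'$ and $t<t'$.
\item $Z_{n,t}<B_{n',m,t'}$ if $n>n'$, or if $n=n'$ and $t\le t'$.
\item $B_{n',m,t'}<Z_{n,t}$ if $n'\ge n+2$, or if $n'=n+1$ and $t'\le t$.
\end{itemize}
Thus $Z_{n,t}$ sits between the points of height $t$ in levels $n+1$ and $n$, and the relation is transitive. Since $Q$ is FAC and $R$ has width $k-1$, the countable poset $P$ is FAC.

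\begin{lemma}
$P$ is vacillating.
\end{lemma}

\begin{proof}
Suppose that a saturated chain $C$, or its reverse, is an $\omega$-indexed sum of infinite co-well-founded chains. As before, $C$ cannot meet a set $Z_{n,t}$ and have points both above and below it. So removing $C\cap R$ removes only an initial and a final segment, each inside a copy of $\ZZ$. This leaves a saturated chain $C'\subseteq Q$ containing almost all of the summands.

The points of $Q$ above any given point form a well-founded set. Hence it is the reverse of $C$ which has the stated form, and $C'$ meets infinitely many levels. It skips no level between two which it meets, since otherwise a point of some $Z_{n,0}$ could be inserted.

For large $n$, let the least point of $C'$ in level $n$ have layer $a_n$ and height $t_n$. As no point of $Z_{n,t_n}$ can be inserted, $C'$ has a point in level $n+1$ of height greater than $t_n$. By \eqref{eq:counter}, $a_{n+1}<a_n$. This cannot hold for all large $n$.
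\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
Suppose that $P$ has disjoint chains $C_1,\dots,C_k$ and a partition as in the statement. Let $K=\bigcup C_i$, and let $K_n$ be the intersection of $K$ with level $n$ of $Q$. A part containing a point outside $K$ meets all $k$ chains. As $R$ has width $k-1$, it follows that
\begin{equation}\label{eq:meets}
\text{every part which meets $Q$ also meets $K\cap Q$.}
\end{equation}

Let $S_n$ be the set of those chains $C_i$ which have infinitely many points in level $n$. By \eqref{eq:counter}, if a chain in $S_{n+1}$ meets level $n$, then all its layers in level $n+1$ are smaller than all its layers in level $n$. So no chain belongs to $S_n$ for all large $n$.

Suppose that $C_i\notin S_{n+1}$ and that $C_i$ misses $Z_{n,t}$. Then only finitely many points of $C_i$ are incomparable with a point of $Z_{n,t}$. So almost all points of $Z_{n,t}$ lie in parts missing $C_i$, and hence lie in $K$. Therefore all of the other $k-1$ chains meet $Z_{n,t}$. In particular $S_{n+1}$ is empty, as its members miss $Z_{n,t}$.

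A chain which meets level $n$ misses $Z_{n,t}$ for all large $t$. So if two chains met level $n$, then both would be in $S_{n+1}$, and by induction in $S_{n'}$ for all $n'>n$. Hence each $K_n$ lies in a single chain. Similarly, if $K_{n+1}$ is infinite, then $K_n$ lies in the same chain as $K_{n+1}$. It follows that some $K_n$ with $n\ge1$ is finite. It also follows that, whenever $K_j$ is non-empty, the layers of $K_{j+1}$ are bounded.

Suppose first that the layers of $K_{n+1}$ are bounded, and let $m$ exceed them. For $t\ge m$, the chain $B_{n,m,t}$ is above $K_{n+1}$. By \eqref{eq:meets}, each of its $w(t)$ parts contains a point of $K_n$, or a point of level $n-1$ and height less than $t$. Thus $w(t)\le|K_n|+s(t)$, which fails for large $t$.

Suppose instead that the layers of $K_{n+1}$ are unbounded. Then $K_n$ is empty, and we may choose $m$ exceeding the layers of $K_{n+2}$. For large $t$, the chain $B_{n+1,m,t}$ is above $K_{n+2}$, and is below every point of $K_{n+1}$ of height at least $t$. Now \eqref{eq:meets} gives $w(t)\le s(t)$, a contradiction.
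\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}

Our results show that the Aharoni--Korman conjecture fails only by an arbitrarily small error, in every cardinality, while the exact theorem for vacillating posets is special to one chain and to countable posets. Two questions remain.

In the uncountable case we apply Lemma~\ref{lem:change} to pieces which already carry an error. This is why Theorem~\ref{thm:main} is stated for a random chain.

\begin{question}
Does Theorem~\ref{thm:countable} hold for uncountable FAC posets? In particular, is every FAC poset the union of two subposets with spines?
\end{question}

Our argument also concerns a single chain, and we do not know whether the general conjecture of \cite{AK} has an approximate form.

\begin{question}
Let $P$ be an FAC poset, let $k\ge2$, and let $\eps>0$. Must there be a partition of $P$ into antichains, and a random family of $k$ disjoint chains, such that each antichain $A$ of the partition meets $\min(|A|,k)$ of the chains with probability at least $1-\eps$?
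\end{question}

\end{document}
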